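\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}_3}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Relatively Extremal Unknots in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round circle is not the only relative minimum of ropelength among unknots in Euclidean space. If $n=2\cdot3^d$ and $d$ is large, then $\R^n$ contains infinitely many pairwise non-similar relatively extremal knots, although all knots in $\R^n$ are trivial. They are made of circular arcs and are not $C^2$. The arcs are packed on flat tori by a ternary code. Their contacts carry a positive stress and are infinitesimally rigid, and they are joined into one curve by exchanges between tangent tori.
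\end{abstract}
\maketitle

\section{Introduction}

In this article, we study the existence of relatively extremal knots in $\R^n$ which are not ideal. The thickness of a simple closed curve $\gamma$ is its normal injectivity radius $i(\gamma)$, and its ropelength is $\ell_e(\gamma)=\ell(\gamma)/i(\gamma)$, where $\ell$ is length. Relatively extremal knots are the relative minima of $\ell_e$ in $C^1$ topology, and ideal knots are the absolute minima in a knot class. The ideal unknot is the round circle.

Durumeric studied the local structure of relatively extremal knots in $\R^n$ in [D1] and [D2]. Both articles record J. Simon's observation that physical experiments suggest non-round relatively extremal unknots in $\R^3$. In [D2] it is also remarked that the absence of knotting for $n\neq3$ is no reason to assume that the circle is the only relative minimum.

\medskip
\textbf{Question.} Does some $\R^n$ contain a relatively extremal unknot which is not a round circle?
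\medskip

Numerical candidates in $\R^3$ were found in [PPS], and the authors of [CFKSW, Section 7.2] expect infinitely many. Stuck configurations, called Gordian, have been proved to exist for links of several components in $\R^3$ by Coward and Hass [CH], Kusner and Kusner [KK], and Ayala and Hass [AH]. Ayala [A] treats unknots in a different model, in which the tube is thinner than the curvature bound allows, and [AB] treats a planar analogue. Nabutovsky [N] obtained stuck hyperspheres of dimension at least five from algorithmic unsolvability. For a single unknotted curve and the usual thickness, we know of no earlier example in any Euclidean space.

\begin{theorem}
Let $n=2\cdot3^d$ with $d$ sufficiently large. Then $\R^n$ contains relatively extremal unknots of arbitrarily large ropelength. They can be chosen to have thickness $1$, to consist of finitely many circular arcs of curvature $\sqrt{3/n}$, and not to be $C^2$.
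\end{theorem}

In particular, $C^{1,1}$ is the optimal regularity for relatively extremal knots with one component. Topology plays no part in holding these curves in place. Minimality comes from the following criterion, whose hypothesis is given in Definition 4.

\begin{theorem}
For $n$ as in Theorem 1, every regularly packed knot in $\R^n$ is relatively extremal.
\end{theorem}

We point out two limitations. The Question remains open for $n=3$. Also, our minima are not strict. No $C^1$-nearby curve has smaller ropelength, but we do not claim that every isotopy to the circle has to increase ropelength, which is the stronger meaning of the word Gordian.

The balancing of curvature by contact forces is the first order criterion of [CFKSW] and [CFKS]. Combining a positive stress with infinitesimal rigidity is the standard method for tensegrities [RW] and spherical codes [CJKT]. We also borrow an argument from linearity testing [BLR] and the commutator argument of Barrington [B].

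Section 2 contains the definitions. Stresses and rigidity are studied in Section 3, Theorem 2 is proved in Section 4, and the knots of Theorem 1 are constructed in Section 5.

\section{Basic definitions}

\begin{definition}
Two distinct points of a simple closed $C^{1,1}$ curve $\gamma$ form a double critical pair if their chord is normal to $\gamma$ at both ends. $MDC(\gamma)$ is the least length of such a chord, and $\kappa\gamma$ is the curvature. The curve $\gamma$ is relatively extremal if $\ell_e(\gamma)\le\ell_e(\tilde\gamma)$ for all $C^{1,1}$ curves $\tilde\gamma$ in some $C^1$ neighborhood of $\gamma$.
\end{definition}

\textbf{THICKNESS FORMULA} [D1, Theorem 4]. For every simple closed $C^{1,1}$ curve in $\R^n$,
\[
i(\gamma)=\min\{(\sup\kappa\gamma)^{-1},\tfrac12MDC(\gamma)\}.
\]

If $i(\gamma)\geq1$, then points at distance at least $\pi$ along $\gamma$ are at distance at least $2$ in space. Indeed, the closest such pair is either double critical or bounds an arc of length $\pi$ and curvature at most $1$.

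Let $G=\F^d$ and $m=3^d$. We identify $\R^n$ with $\C^G$, with its real inner product, and call the elements of $G$ \emph{slots}. Throughout, $m$ is large. The constants in $O(\cdot)$ and the rates in $o(\cdot)$ depend on nothing but $m$, except in Section 4.1, where $m$ is fixed. Put
\[
\lambda=2\pi/3,\quad\omega=e^{i\lambda},\quad\rho=\sqrt{2/3},\quad v=\rho\sqrt m,
\]
\[
W=\Big\{x\in\F^G:\sum_sx_s=0\Big\},\quad\tau(x)=\sum_sx_s\,s\in G,\quad z(t,x)=\rho e^{it}(\omega^{x_s})_{s\in G}.
\]
We call $\tau(x)$ the \emph{label} of $x$. The constant vector $\one$ lies in $W$ and has label $0$. The curve $z(\cdot,x)$ is a circle of radius $v$ with velocity $iz$, and $z(t+\lambda,x)=z(t,x+\one)$. The standard basis of $\F^G$ is $\{e_s\}$.

\begin{lemma}
If $x,x'\in W$ and $x-x'\notin\F\one$, then $|z(t,x)-z(t',x')|\geq2$. If $t=t'$ and $x-x'=e_k-e_l$, then equality holds and the chord is normal to both circles.
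\end{lemma}

\begin{proof}
Let $w=x-x'$ take its three values $n_0\geq n_1\geq n_2$ times. The squared distance is at least $\frac43(m-|\sum\omega^{w_s}|)$, and $|\sum\omega^{w_s}|^2=m^2-3E$ with $E=n_0n_1+n_0n_2+n_1n_2$. Since $w\in W$, either $n_1=n_2=1$ or $3\le n_1+n_2\le2m/3$. In both cases $E\geq2m-3$, so $|\sum\omega^{w_s}|\le m-3$. The last statement is a direct computation.
\end{proof}

\begin{definition}
Fix $\alpha_0>0$, independent of $m$. A collection of subsets of $G$ is uniform, of density $\alpha\geq\alpha_0$, if for all $k\le3^{15}$, all members $A_1,\dots,A_k$, and all distinct pairs $(\epsilon_j,g_j)\in\{\pm1\}\times G$,
\[
\#\{\delta\in G:\epsilon_j\delta+g_j\in A_j\text{ for all }j\}=(\alpha^k+o(1))m.
\]
\end{definition}

Uniformity survives a common translation and a change of $o(m)$ elements. The case $k=2$ and Parseval's identity show that the nontrivial Fourier coefficients $\sum_{g\in A}\chi(g)$ of each member are $o(m)$.

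\begin{definition}
Let $0\in S\subset G$ and $|S|\le3$, and let $x_S$ be the restriction of $x$ to $S$. A piece is a fiber of $x\mapsto(\tau(x),x_S)$ in $W$. A set
\[
X=\{x\in W:\tau(x)\in A(x_S)\}
\]
is regular, with special slots $S$, if all the sets $A(x_S)$ have the same cardinality, and $A(x_S)$ differs in $o(m)$ elements from $A_{x_0}$, where $\{A_0,A_1,A_2\}$ is uniform.
\end{definition}

By taking intersections we may assume $A_{x_0}\subset A(x_S)$. An \emph{infinitesimal isometry} is a map $R(z)=\Omega z+b$ with $\Omega$ real linear and skew. A vector at $z(t,x)$ is \emph{tangential} if it is a real multiple of $iz(t,x)$. A superscript $\perp$ denotes the component orthogonal to $iz$.

\begin{lemma}
i. On a piece, any four coordinates outside $S$ are independent and uniformly distributed. On a regular set, this holds for any four coordinates.

ii. If an infinitesimal isometry $R$ is tangential at $z(t,x)$ for all $x$ in a union of pieces, then $R(z)=\theta iz$ at these points, for a constant $\theta$.
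\end{lemma}

\begin{proof}
A nonzero affine function on $G$ is nonzero at $2m/3$ or more points. Hence $\sum x_s$, the components of $\tau$, and any bounded number of coordinates are linearly independent. This gives (i). In (ii), $\ip{R(z)_s}{z_s}=0$ for $s\notin S$. By (i), this forces $R(z)_s=i\theta_sz_s$ on each piece, where $i\theta_s$ is the diagonal block of $\Omega$. Take $\theta=\theta_s$.
\end{proof}

Let $r_{k,\psi}$ be the isometry of $\C^G$ which reflects the coordinate $z_k$ in the line tangent to $|z_k|=\rho$ at $\rho e^{i\psi}$ and fixes the other coordinates.

\begin{definition}
A simple closed $C^1$ curve $\gamma$ of thickness $1$ is regularly packed if it is divided into finitely many arcs, and these are sorted into blocks $\B$, each with an isometry $\Phi_\B$ of $\C^G$, as follows.

a. The arcs of $\B$ have the form $t\mapsto\Phi_\B z(t,x)$. The set $X_\B(t)$ of all $x\in W$ for which $\Phi_\B z(t,x)$ lies on these arcs is regular, except at the times when arcs end. Its special slots do not depend on $t$.

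b. Arcs end at walls. A wall consists of two blocks $\B,\B'$, a slot $k$ special for both, and a phase $\psi$, with $\Phi_\B^{-1}\Phi_{\B'}=r_{k,\psi}$. The curve crosses it at points $\Phi_\B z(\psi,x)$ with $x_k=0$.

c. At each wall, the $x$ at which $\gamma$ crosses from $\B$ to $\B'$ form a union of pieces, for some $S\ni k$, and so do those at which it crosses back. Over each value of $x_S$ with $x_k=0$, the two unions have the same positive number of pieces.

d. The walls of each block have distinct phases modulo $\lambda$.
\end{definition}

By Lemma 2(i), condition (c) has two consequences. The crossing points affinely span $\{z_k=\rho e^{i\psi}\}$. Moreover,
\begin{equation}\label{mom}
\text{polynomials in $z$ of degree $\le2$ have equal sums over the two directions.}
\end{equation}

\section{Stresses and rigidity of regular sets}

In this section, $X$ is regular, $t$ is fixed, and $z(x)=z(t,x)$. A \emph{triangle of type} $(k,l)$ is a set $x+\F(e_k-e_l)$ contained in $X$, with $k\neq l$. An \emph{edge} is a side of a triangle, and $\Delta$ denotes the difference across an edge. By Lemma 1, $|\Delta z|=2$.

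\begin{lemma}
Let $A,A',A''$ be members of a uniform collection, of equal cardinality. Let $\mathcal T$ consist of the triples $(a,b,c)\in A\times A'\times A''$ with $a+b+c=0$ and $b-a$ outside a given set of size $O(1)$. Let $e$ be a function of size $o(m)$ on $A\sqcup A'\sqcup A''$ whose three sums are equal. Then there are real weights of size $o(1)$ on $\mathcal T$ whose sum over the triples containing $a$ is $e(a)$, for each $a\in A\sqcup A'\sqcup A''$.
\end{lemma}

\begin{proof}
Let $Pf(a,b,c)=f(a)+f(b)+f(c)$. We solve $P^*Pf=e$. Each element lies in $\alpha^2m+o(m)$ triples. By the bound on Fourier coefficients, each off-diagonal block of $P^*P$ is $\alpha$ times the all-ones matrix, up to $o(m)$ in operator norm. The functions with three equal sums form an invariant subspace, since its orthogonal complement lies in $\ker P$. On this subspace $P^*P$ therefore has an inverse of norm $O(1/m)$. Thus $\|f\|_2=o(\sqrt m)$ and $\|f\|_1=o(m)$. The equation at $a$ now gives $f(a)=o(1)$. The weights are $Pf$.
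\end{proof}

\begin{proposition}
The triangles have positive weights such that, for every $x\in X$ and every slot $k$, the triangles through $x$ whose type involves $k$ have total weight $1$.
\end{proposition}

\begin{proof}
Call this total the load at $(x,k)$. Our weights depend only on the type of a triangle and on its image under $(\tau,x_S)$. It suffices to make all loads equal to $D=\alpha^2m$.

Start with weight $1$ on triangles whose type contains at most one special slot. If $k,l\in S$, then over each line of $\F^S$ in the direction $e_k-e_l$ the triangles of type $(k,l)$ have $(\alpha^3+o(1))m$ images. Give them weights $1+o(1)$, with the same total over each line. By uniformity, all loads are $D+o(m)$.

Let $k\in S$ and fix a line of $\F^S$ in the direction $e_k$. Its three label sets carry the same total load in slot $k$. The triangles of types $(k,l)$, $l\notin S$, correspond to the triples of Lemma 3, with $b-a=k-l$. So changes of size $o(1)$ in their weights make these loads equal to $D$. Do this for each $k\in S$ and each line.

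Now let $k\notin S$ and fix $x_S$. Suppose $\delta\ne0$, the slots $k,k\pm\delta$ are not special, and $A(x_S)$ contains a line of direction $\delta$. Over this line, add $c/2$ to the weights of types $(k,k\pm\delta)$ and $-c/2$ to the weight of type $(k+\delta,k-\delta)$. This adds $c$ to the load in slot $k$ at the three labels, and changes no other load. Lemma 3, applied to three copies of $A(x_S)$ and one third of the error on each, corrects all loads in slot $k$. Do this for every $k\notin S$ and every $x_S$. Each weight is changed $O(1)$ times by $o(1)$, so it remains positive.
\end{proof}

Give each edge the \emph{stress} $f$, one third of the weight of its triangle. Then $z(x)=\sum f\,(z(x)-z(x'))$, summed over the edges $xx'$ at $x$. Equivalently, for every $\xi:X\to\C^G$,
\begin{equation}\label{bal}
\sum_{x\in X}\ip{z}{\xi}=\sum_{\rm edges}f\ip{\Delta z}{\Delta\xi}.
\end{equation}

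A \emph{flex} is a map $\xi$ with $\ip{\Delta z}{\Delta\xi}=0$ on all edges. Tangential fields and infinitesimal isometries are flexes. For $I\subset G$, let $W_I$ consist of the elements of $W$ supported in $I$, and let $z_I,\xi_I$ be the components in $\C^I$.

\begin{lemma}
Let $|I|\geq7$. If $\xi_I$ satisfies the flex equations on a whole coset of $W_I$, then $\xi_I=R(z_I)+\varphi(x)iz_I$ there, with $\varphi$ real and $R$ an infinitesimal isometry of $\C^I$. $R$ is unique up to real multiples of $z\mapsto iz$.
\end{lemma}

\begin{proof}
Uniqueness follows as in Lemma 2(ii). Write $\xi_s=z_s(p_s+iq_s)$ with $p_s,q_s$ real. The equation for $x'=x+e_k-e_l$ is
\[
\sqrt3\,\big((p_k+p_l)(x')+(p_k+p_l)(x)\big)+(q_k-q_l)(x')-(q_k-q_l)(x)=0.
\]
Complexify, and consider the coefficients of a character $\omega^{c\cdot x}$, where $c\in\F^I$ is defined modulo constants. Representing $\F$ by $\{0,\pm1\}$, we get
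\[
p_k+p_l=-i\,(c_k-c_l)(q_k-q_l),
\]
where $c_k-c_l$ is computed in $\F$. We count solutions modulo the tangential ones, for which $p=0$ and $q$ is constant.

If $c$ is constant, then $p=0$ and the dimension is $|I|-1$. Otherwise we may assume that $c$ vanishes at three or more slots. On the zero set of $c$ we have $p=0$ and $q$ constant, say $q=0$. Elsewhere $p_k=-ic_kq_k$, and the equation for two such slots reduces to $p_k+p_l=0$. So the dimension is at most $1$, and it is $0$ unless $c$ has one or two nonzero entries. The total is at most $|I|-1+2|I|+2|I|(|I|-1)=2|I|^2+|I|-1$. This is the dimension of the infinitesimal isometries modulo $z\mapsto iz$.
\end{proof}

Let $X^\circ=\{x\in W:\tau(x)\in A_{x_0}\}\subset X$ and $X_I=\{x:x+W_I\subset X\}$, and define $X_I^\circ$ in the same way. Call $I$ \emph{admissible} if $1\le|I|\le14$ and either $0\notin I$ or $I$ is affinely independent. In that case $\tau(w)$ determines $w_0$ for $w\in W_I$.

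\begin{lemma}
i. If $I$ is admissible, then $X_I^\circ$ has elements with any prescribed values at a bounded number of slots.

ii. If $I$ is admissible, $|I|\le13$ and $x\in X_I$, then for a positive proportion of the slots $k$ the points of $x+W_{I\cup\{k\}}$ outside $x+W_I$ lie in $X^\circ$. One $k$ can serve for two sets $I=\{l\},\{l'\}$ with $l,l'\ne0$.

iii. Let $0\notin I$, $2\le|I|\le7$ and $F=\{0\}$, or let $I=\{0,h\}$ and $F=\{-h\}$. Any two elements of $X_I$ which agree on $F$ are joined by a chain in which consecutive elements lie in a common coset $x+W_{I\cup\{k\}}\subset X$ with $k\notin F$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are instances of Definition 2, with the variable $\delta$ equal to $\tau(x)$ and to $k$ respectively. Admissibility ensures that conditions with the same pair $(\epsilon,g)$ coincide.

iii. Fix $h\in I\setminus\{0\}$. By (ii) we may assume that both elements lie in $X_I^\circ$. We may also assume that they have the same $x_0$, by moving within $W_I$ in the second case. For this $x_0$, membership in $X_I^\circ$ means that the label lies in a certain set $B$. For $k\notin F\cup\{0\}$, the step $x\to x+e_k-e_h$ is allowed whenever $\tau(x)+\F(k-h)\subset B$. Any two labels in $B$ have a common neighbor under such steps, by Definition 2. (If $I=\{0,h\}$ and they differ by $\pm h$, pass through a third label.)

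Steps depend only on labels, so the chains which return to their initial label produce a subgroup $H'$ of
\[
H=\{w\in W:\tau(w)=0,\ w=0\text{ on }F\cup\{0\}\}.
\]
It remains to prove $H'=H$. Let $\{k,l,j\}$ be a line in $G$ which misses $F\cup\{0\}$, with $I\cup\{k,l\}$ admissible. By (i), the three steps $k,l,j$ can be taken in succession from some label, so $e_k+e_l+e_j\in H'$. All but $O(1)$ lines through any $k\notin F\cup\{0\}$ qualify.

Let $g:G\setminus(F\cup\{0\})\to\F$ annihilate $H'$. For $k$ and $k+\delta$ in its domain, the two lines through these points and $-k-\delta-s$ give
\[
g(k+\delta)-g(k)=g(s+\delta)-g(s)
\]
for all but $O(1)$ values of $s$. Hence this difference depends only on $\delta$, and it is additive in $\delta$. So $g$ is affine and annihilates $H$.
\end{proof}

\begin{proposition}
Every flex of $X$ is the sum of an infinitesimal isometry and a tangential field.
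\end{proposition}

\begin{proof}
Write $z=(z_0,z^*)$ and $\xi=(\xi_0,\xi^*)$. The \emph{layer} $\phi\in\F$ is the part of $X$ where $x_0=\phi$.

\textbf{Step 1. One layer.} Only sets $I\not\ni0$ are used in this step. If $|I|=7$ and $x\in X_I$, Lemma 4 gives an infinitesimal isometry on $x+W_I$. Its linear part, modulo $i$, is the same for two cosets of $W_I$ inside a coset of $W_{I\cup\{k\}}$ in $X$. By Lemma 5(iii), it does not depend on $x$. By Lemma 5(i) for $I\cup I'$, the linear parts for $I$ and $I'$ agree modulo $i$ on the overlap. So they are all induced by one skew map $\Omega$. Subtract $\Omega z^*$ from $\xi^*$.

Now $\xi_I=b+\varphi iz_I$ on each such coset, with $b$ constant on the coset. By Lemma 5(ii), this also holds for smaller sets $I$. The values $\ip{\xi_k}{z_k}$ on a triangle of type $(k,l)$ determine $b_k$. By Lemma 5(iii), $b_k$ is the same for all such triangles, and by (i) it does not depend on $l$. Subtract $b$.

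Then $\xi_k=iq_k(x)z_k$, with $q_k=q_l$ on triangles of type $(k,l)$. By Lemma 5(ii), $q_k(x)$ is independent of $k$. After subtracting a tangential field from the original $\xi$, we therefore have $\xi^*=R_\phi(z^*)$ on the layer $\phi$, for an infinitesimal isometry $R_\phi$.

\textbf{Step 2. The linear parts agree.} Let $R_{\phi+1}-R_\phi=\Omega z^*+b$. Let $a(x)=\ip{\xi_0}{\Delta z_0}+\ip b{z^*}$, where $\Delta z_0$ is the constant difference between these two layers. The equation for an edge $xx'$ between them, in either direction, is
\[
a(x')-a(x)+\ip{\Omega z^*(x)}{z^*(x')}=0.
\]
So the last term sums to zero around every closed zigzag between the two layers.

Let $k,l$ be distinct nonzero slots. Choose slots $s_1,s_2,s_3$ linearly independent modulo the span of $k,l$. Consider a zigzag of ten edges whose types pair $0$ with
\[
k,\ s_1,\ l,\ s_2,\ s_3,\ k,\ s_1,\ l,\ s_2,\ s_3.
\]
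It is closed, since each slot is used once in each direction. Its ten vertices and the third vertices of its ten triangles have distinct labels. Indeed, modulo the span of $k,l$, the four triangles of types $(0,k),(0,l)$ lie over four different points, and the other eight vertices lie over eight further points. By Definition 2, such a zigzag exists in $X^\circ$ with any prescribed initial values in these five slots.

If $d_1,\dots,d_5$ are the first five increments of $z^*$, the next five are their negatives, and we get $\sum_{j<j'}\ip{\Omega d_j}{d_{j'}}=0$. Each $d_j$ can be any of three chords in its slot, and these sum to zero. Averaging over $d_2,d_4,d_5$ leaves $\ip{\Omega d_1}{d_3}=0$. Thus $\Omega$ is diagonal, with entries $i\theta_k$.

For $l\neq\pm k$, the set $X$ contains a coset of $W_{\{0,k,l\}}$. Its hexagonal zigzag with slots $k,l,k,l,k,l$ gives $\theta_k=\theta_l$. Hence $\Omega$ is a multiple of $i$. By changing the tangential field, we may assume that the three $R_\phi$ have the same linear part.

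\textbf{Step 3. The slot $0$.} The three values of $z_0$ are affinely independent, so the three translation parts of the $R_\phi$ are an affine function of $z_0$. Subtracting an infinitesimal isometry of $\C^G$, we may assume $\xi^*=0$.

On each triangle of type $(0,k)$, $\xi_0$ is now given by a unique infinitesimal isometry of the plane. On a coset of $W_{\{0,k,l\}}$ in $X$, the hexagons show that $\xi_0$ is constant on each layer, so all such triangles in the coset give the same isometry. By Lemma 5(iii), the isometry depends only on $k$ and $x_{-k}$. By Lemma 5(i) for $\{0,k,l\}$ with $l\ne\pm k$, it depends on neither. Every $x$ lies on such a triangle by Lemma 5(ii).
\end{proof}

\section{Relative minimality of regularly packed knots}

For a block, the set $X(t)$ is piecewise constant, and its cardinality is constant by Definition 4(c). The points $z(t,x)$ with $0\le t<\lambda$ and $x\in X(t)$ cover the arcs of the block once. For a field $\eta(t,x)$ along the arcs, put
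\[
Q(\eta)=\int_0^\lambda\Big(\sum_{x\in X(t)}|(\eta')^\perp|^2-\sum_{\rm edges}f|\Delta\eta|^2\Big)dt.
\]
For $R(z)=\Omega z+b$, let $\|R\|^2=|b|^2+\frac{\rho^2}2|\Omega|^2$, with the Hilbert--Schmidt norm. By Lemma 2(i), this is the mean of $|R(z)|^2$ over any regular set. Call $R$ \emph{normalized} if $\Omega$ is orthogonal to $i$.

\begin{lemma}
Let $R_t$ be a $\lambda$-periodic $H^1$ family of normalized infinitesimal isometries which vanishes at some time, and let $\eta=R_t(z)^\perp$. Then
\[
Q(\eta)\geq\frac14|X|\int_0^\lambda\|R'_t\|^2dt.
\]
\end{lemma}

\begin{proof}
We have $\eta=R(z)-v^{-2}p\,iz$, where $p(z)=\ip{R(z)}{iz}$ is a quadratic polynomial. Since $R$ is normalized, the diagonal blocks of $\Omega$ contribute nothing to $p$ at the points $z(t,x)$. The other terms, grouped by the one or two slots they involve, are orthogonal by Lemma 2(i). So the means of $p^2$ and of $|\nabla p|^2$ are $O(\|R\|^2)$. The same holds for $R'$. Consequently,
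\[
(\eta')^\perp=R'(z)+\Omega iz+\text{an error of mean square }O(m^{-1})(\|R\|^2+\|R'\|^2).
\]

Across an edge of type $(k,l)$, $\Delta p$ is bounded by the components $k,l$ of $\nabla p$ at the two ends. Also $|\Delta(pz)|^2\le2v^2|\Delta p|^2+8p^2$. By Proposition 1, the stresses at a point add up to $O(1)$ for each slot and to $O(m)$ in all. Hence
\[
\sum f|\Delta(v^{-2}pz)|^2=O(m^{-1})|X|\,\|R\|^2.
\]
By \eqref{bal}, $\sum f|\Delta R(z)|^2=\sum_x|\Omega z|^2=\sum_x|\Omega iz|^2$. Since $R$ vanishes somewhere, $\int\|R\|^2\le\lambda^2\int\|R'\|^2$. Altogether,
\[
\frac{Q(\eta)}{|X|}=\int_0^\lambda\big(\|R'\|^2+\rho^2\ip{\Omega'}{\Omega i}\big)dt+O(m^{-1/2})\int_0^\lambda\|R'\|^2dt.
\]
We may subtract the mean of $\Omega$ in the mixed term. For the period $2\pi/3$, Wirtinger's inequality bounds its integral by $\frac{\rho^2}3\int|\Omega'|^2\le\frac23\int\|R'\|^2$. The lemma follows for large $m$.
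\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
Suppose that the regularly packed knot $\gamma$ is not relatively extremal. After rescaling, there are curves $\gamma_\nu\to\gamma$ in $C^1$ with $i(\gamma_\nu)\geq1$ and $\ell(\gamma_\nu)<\ell(\gamma)$. Estimates now refer to $\nu\to\infty$, and we mostly omit $\nu$.

\textbf{Step 1. Frames and walls.} Extend the arcs of each block $\B$ slightly along their circles. For an isometry $\tilde\Phi_\B$ near $\Phi_\B$, the corresponding parts of $\gamma_\nu$ are normal graphs
\[
\tilde\Phi_\B\big(z(t,x)+\xi(t,x)\big),\qquad\xi\perp iz.
\]
Fix a time $t_0$ which is not a wall phase modulo $\lambda$. We choose $\tilde\Phi_\B\to\Phi_\B$ so that $\xi(t_0,\cdot)$ is orthogonal to all fields $R(z)^\perp$. This is possible by the inverse function theorem, since for $\gamma$ itself the derivative of $\xi(t_0,\cdot)$ with respect to the isometry is $R\mapsto-R(z)^\perp$.

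At a wall $(\B,\B',k,\psi)$, put $\Psi=\tilde\Phi_\B^{-1}\tilde\Phi_{\B'}$ and
\[
\Theta_{a,b}=e^{ia}\,r_{k,\psi}\,e^{-ib}.
\]
If $x_k=0$, then $\Theta_{a,b}$ takes $z(\psi+b,x)$ to $z(\psi+a,x)$ and matches the velocities there. Choose small $a,b$ minimizing the Euclidean norm of the affine map $\Psi-\Theta_{a,b}$, and write $\Theta=\Theta_{a,b}$.

Move the ends of the arcs at this wall to the phase $\psi+a$ in $\B$ and to $\psi+b$ in $\B'$. By Definition 4(c), the total length of the arcs of each block is unchanged. By 4(d), the same sets $X(t)$ occur as before, on slightly different time intervals. On the new arcs, $\xi$ and $\xi'$ tend to $0$ uniformly, with the fixed periods of extension shrinking to zero. Let
\[
\varepsilon=\max\{\sup|\xi|,\ \max_{\rm walls}|\Psi-\Theta|\}.
\]
Then $\varepsilon\to0$. Also $\varepsilon>0$, since otherwise $\gamma_\nu$ would have the length of $\gamma$.

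\textbf{Step 2. The length inequality.} Let $T=iz/v$. The length element of a graph is
\[
\big(v+\ip T{\xi'}+(1+o(1))|(\xi')^\perp|^2/2v\big)\,dt,
\]
and $\ip T{\xi'}=\ip z\xi/v$. On an edge, $g=|\Delta z+\Delta\xi|^2-4\geq0$, because $i(\gamma_\nu)\geq1$ and the two points are far apart along the curve. By \eqref{bal},
\[
\sum_x\ip z\xi=\frac12\sum f\,(g-|\Delta\xi|^2).
\]

At each crossing of a wall, one graph ends at a point $P_-$ of $\gamma_\nu$ and the next begins at a point $P_+$. They leave a gap or overlap, of length $O(\varepsilon)$. Let $T$ be the tangent of the arc of $\B$ at its end, whichever way the wall is crossed. A gap has length at least $\ip T{P_+-P_-}$. An overlap is counted in both graphs, and it must be subtracted once. Its length exceeds $|\ip T{P_+-P_-}|$ by at most $O(\varepsilon^3)$ plus the quadratic terms of the two graphs on it, since their reference tangents differ from $T$ by $O(\varepsilon)$ there. Hence
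\begin{equation}\label{len}
0>\sum_\B\Big(\int\sum f(g-|\Delta\xi|^2)+(1-o(1))\int^*\sum_x|(\xi')^\perp|^2\Big)+2v\sum_{\rm crossings}\ip T{P_+-P_-}-O(\varepsilon^3),
\end{equation}
where $\int^*$ omits intervals of length $O(\varepsilon)$ at the ends of the arcs.

Let $z,\xi$ refer to the end of the arc of $\B'$ at a crossing, and let $E=(d\Psi)^{-1}d\Theta-\mathrm{id}=O(\varepsilon)$. In the coordinates of $\B$ we have $vT=d\Theta(iz)$. Both displacements are normal, so
\begin{equation}\label{wall}
v\ip T{P_+-P_-}=\pm\big(\ip{d\Theta(iz)}{\Psi z-\Theta z}+\ip{E\,iz}{\xi}\big),
\end{equation}
with the sign given by the direction of crossing. The first term is a polynomial of degree at most $2$ in $z$. By \eqref{mom}, it cancels exactly in the sum over the wall. The second term is $O(\varepsilon^2)$.

\textbf{Step 3. The limit.} By \eqref{len}, $\int\sum fg$ and $\int^*\sum|\xi'|^2$ are $O(\varepsilon^2)$. On the omitted intervals, $\xi$ varies by $o(\varepsilon)$. Passing to a subsequence, $\xi/\varepsilon$ converges uniformly to a normal $H^1$ field $\eta$, and weakly in $H^1$ inside the arcs. We may also assume that $E/\varepsilon\to E_0$, which is skew, and that $(\Psi\Theta^{-1}-\mathrm{id})/\varepsilon\to Y$, an infinitesimal isometry.

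We have $g/\varepsilon\to2\ip{\Delta z}{\Delta\eta}$, and all stresses are positive. So $\eta(t,\cdot)$ is a flex. By Proposition 2, in each block $\eta=R_t(z)^\perp$ for a unique normalized $R_t$. This family is $\lambda$-periodic and is $H^1$ between the wall phases, and $R_{t_0}=0$ by Step 1.

It is also continuous at a wall phase. By Definition 4(d), the points with two of the three values of $x_k$ stay in the block at that time. They affinely span a hyperplane. By Lemma 2(ii), the jump of $R_t$ agrees with some $\theta iz$ on this hyperplane, and therefore everywhere. Being normalized, it is zero.

Since $E_0iz\perp iz$, the second term of \eqref{wall}, divided by $\varepsilon^2$, tends to $\ip{E_0iz}{R(z)}$. This also cancels by \eqref{mom}. Now \eqref{len} gives $\sum_\B Q(\eta)\le0$. By Lemma 6, $\eta=0$ in every block.

Finally, $P_+-P_-$ is tangential up to $o(\varepsilon)$. Since $\eta=0$, $Y$ is tangential at all crossing points of its wall. By Lemma 2(ii), some $Y-\theta iz$ vanishes on their span $\{z_k=\rho e^{i\psi}\}$. It is therefore an infinitesimal rotation of slot $k$ about $\rho e^{i\psi}$. This rotation and $iz$ span the tangent space of the family $\Theta_{a,b}\Theta_{0,0}^{-1}$. So $Y\Theta_{0,0}$ is tangent to the family $\Theta_{a,b}$. It is also orthogonal to it, by the choice of $a,b$. Hence $Y=0$. We have shown $\varepsilon=o(\varepsilon)$, a contradiction.
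\end{proof}

\section{Construction of regularly packed knots}

Each coordinate of our curve will run along a chain of tangent circles in its own plane. The coordinate $z_0$ follows one long closed route and serves as a clock. Many strands follow this route together. We will exchange them between tangent tori so that, after one circuit, they have been permuted cyclically.

\subsection{Tracks}
A \emph{track} is a graph whose vertices are circles of radius $\rho$ in $\C$, adjacent circles being externally tangent. A \emph{marking} assigns to each circle $c$ an isometry $F_c$ of $\C$ taking $\{|\zeta|=\rho\}$ to $c$. For adjacent circles, $F_{c'}$ is required to be $F_c$ followed by the reflection in the common tangent. A point $F_c(\rho e^{it})$ which reaches the point of tangency can continue as $F_{c'}(\rho e^{it})$ in a $C^1$ way. We call this \emph{switching}, and the value of $t$ its phase.

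Fix a large integer $L$, and then a much larger integer $K$. Both are independent of $m$.

The \emph{ring} has $2K$ circles. Their centers form an equilateral polygon with exterior angles alternately $\pi/3K$ and $5\pi/3K$. Number the circles periodically by $\Z$ and mark them consecutively, with $F_0$ orientation preserving. Two consecutive reflections compose to a rotation by $2\pi/3K$, so
\begin{equation}\label{hol}
F_{y+2K}(\zeta)=F_y(\omega\zeta).
\end{equation}

The \emph{clock track} is symmetric in a vertical line. It has two junction circles, which are mirror images of each other, joined by three paths called \emph{roads}. The middle road is straight. The other two leave the left junction at angles $\pm\beta$, where $\beta$ is slightly larger than $2\pi/3$, and turn very slowly until they are horizontal. Adjust their bends so that, on each road, the mirror line is the common tangent of two consecutive circles. The roads stay far apart, and their straight horizontal parts can be made arbitrarily long.

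By symmetry, a marking carried from one junction to the other along any road is composed with the mirror reflection. So the track can be marked. On each circle, the switching phases are distinct modulo $\lambda$. Precomposing the marking with a rotation, we make them all different modulo $\lambda$ from those of the ring.

Let $\zeta(u)$ be the motion on the clock track which switches at every opportunity. It meets the roads in the same cyclic order at both junctions. So it runs through the roads in the order $1,2,3,1,2,3$, with alternating directions, and covers every circle exactly once. Its period is a multiple of $2\pi$. Each road has two opposite \emph{lanes}, and each junction is passed three times.

\begin{lemma}
i. In either track, circles at least three steps apart have distance greater than $2$.

ii. If $c,c'$ are at most two steps apart, then $|F_c(w)-F_{c'}(w')|\geq|w-w'|$ for $|w|=|w'|=\rho$. (In the ring, we use numbers differing by at most two.)

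iii. $|\zeta(u+2\pi)-\zeta(u)|>2.1$ for all $u$.
\end{lemma}

\begin{proof}
Note that $2=\sqrt6\rho$. We neglect the arbitrarily small bends and $\beta-2\pi/3$. In (i), the worst case is across a junction, where the distance is $(\sqrt{28}-2)\rho>3\rho$. For (ii), reflect the second point successively in the tangents between $c'$ and $c$. Each tangent separates it from the first point, so each reflection decreases the distance.

In (iii), the distance is $4\rho$ away from the junctions, and it exceeds $3\rho$ if the two circles are three steps apart. Suppose they are the two neighbors of a junction $c$. Then the two points are the reflections of $F_c(\rho e^{iu})$ in two tangents. The displacements make an obtuse angle. Their lengths are $2\rho(1-\cos s)$ and $2\rho(1-\cos s')$, where $s+s'=4\pi/3$ and $s,s'\le\pi$. One of them is at least $3\rho>2.4$.
\end{proof}

\subsection{A graph of tori}
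Number the nonzero slots $1,\dots,m-1$ and give each a copy of the ring. In $(\Z/2K)^{m-1}$, call two points adjacent if they differ by $\pm1$ in one coordinate. For $1\le j\le m-2$, the points with $y_j+y_{j+1}\in\{K,K+1\}$ and all other coordinates zero form a cycle $Z_j$. Consecutive cycles meet. Their union is the \emph{corridor}.

At each corridor vertex, lying on $Z_j$ say, attach three paths of length $L$ in the positive directions of three slots outside $\{j-1,\dots,j+2\}$. The vertex and its three arms form a \emph{room}, with $N=3L+1$ vertices. We keep different rooms abstractly disjoint, and call the resulting graph $\Gamma$. In the maximum norm, the tip of an arm is at distance at least $L$ from the corridor. A ball of radius $20L$ contains $O(1)$ corridor vertices.

A \emph{lift} of a vertex of $\Gamma$ is a representative $y\in\Z^{m-1}$ with $0<\sum y_s<2K$. Two lifts differ by $2Kw$ with $\sum w_s=0$. Let $W_0=\{x\in W:x_0=0\}$. A \emph{site} over a vertex is a class $[y,x]$, where $y$ is a lift, $x\in W_0$, and $[y+2Kw,x]=[y,x+w]$. By \eqref{hol}, a site determines the motion
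\begin{equation}\label{strand}
u\longmapsto\Big(\zeta(u),\big(F_{y_s}(\rho e^{iu}\omega^{x_s})\big)_{s\neq0}\Big).
\end{equation}
The sites form a covering graph of $\Gamma$, in which $x$ is kept fixed along edges. Going around $Z_j$ adds $\pm(e_j-e_{j+1})$ to $x$. Hence any two sites over the corridor are joined by a walk whose projection visits each vertex $O(1)$ times.

A \emph{bundle} is the set of sites over a vertex with a given label $\tau(x)$. Given a \emph{control slot} $j\neq0$, each bundle splits into three \emph{packets} according to $x_j$. Bundles and packets also form covering graphs of $\Gamma$. The distance between two bundles, or two packets, is the least $\max|y_s-y'_s|$ over their sites $[y,x]$ and $[y',x]$ with the same $x$. Distinct bundles over one vertex are at distance at least $2K$.

Give the bundles over the corridor independent uniform random marks in $[0,1]$. Call a bundle \emph{chosen} if its mark is the largest within distance $10L$. Color the chosen bundles independently and uniformly by $1,\dots,N$. Over a given corridor vertex, different labels are treated independently, since $K$ is large. Each label receives each color with the same probability $\alpha$, which is bounded below independently of $m$. Let $C_1,\dots,C_N\subset G$ be the color classes there. Fix an ordering of $G$.

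We may assume that, over every corridor vertex, the sets
\begin{equation}\label{mix}
(C_a\cap E)\cup(C_b\setminus E),\qquad E\text{ an initial segment of }G,
\end{equation}
form a uniform collection. Indeed, each count in Definition 2 has mean $\alpha^km+O(1)$, and it changes by at most $k$ if one label is recolored. By the bounded differences inequality [M], it deviates from its mean by $m^{2/3}$ with probability at most $2\exp(-2m^{1/3}/k^2)$. There are only polynomially many counts. Discarding $o(m)$ chosen bundles over each vertex, we make its color classes have a common size $M$.

In each room, choose three bijections $\pi_0,\pi_1,\pi_2$ from the colors to the vertices, so that the three images of each color are at mutual distance at least $5$. They exist by Hall's theorem, since $L$ is large. In the \emph{resting state} $r$, each chosen bundle of color $a$ is carried inside its room to the vertex $\pi_r(a)$. Its packets are \emph{tokens} which belong to that chosen bundle. Each lane has its own set of tokens. If two lanes are in different resting states, then all their tokens are at mutual distance at least $5$.

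\subsection{Moves}
Consider the two lanes of a road, and fix a control slot $j$. An \emph{exchange} takes two tokens of the same lane at the two ends of an edge of $\Gamma$, with the same value of $x_j$, and carries them across the edge in opposite directions. A \emph{move} is a set of exchanges across one edge, with at least one for each lane and each value of $x_j$. It is \emph{legal} if any two tokens are at distance at least $3$, whether each is taken before or after the move.

\begin{lemma}
Suppose tokens take steps along edges one at a time, with $O(1)$ steps at each vertex, and all tokens stay at mutual distance at least $5$. Suppose that, for each lane and each value of $x_j$, each edge is crossed equally often in both directions. Then the result can be achieved by legal moves, with $O(1)$ tokens out of place at each vertex at any time.
\end{lemma}

\begin{proof}
Complete each step to an exchange by a suitable token going the other way. If such a token was displaced across this edge earlier and is waiting to return, use it. Otherwise use a token which plays no other part. All displaced tokens have returned at the end. To obtain moves, accompany each exchange by exchanges of unused tokens, one for each lane and each value of $x_j$, and undo these by a second move. No token is ever more than one step from its prescribed position, so the moves are legal.
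\end{proof}

Two tokens with the same label and the same $x_j$ in a room can be brought from any positions at distance at least $5$ to any others, keeping this distance. To see this, move them to two tips, and permute the tips by using the third arm.

\begin{lemma}
Let the two lanes be in different resting states. Each of the following can be achieved by legal moves.

i. A change to any other pair of different resting states.

ii. Any permutation of the occupied sites of one lane, the other lane being fixed.

Throughout, the labels at a vertex, in a given lane and with a given $x_j$, differ in $o(m)$ elements from one of the sets \eqref{mix} of its room. The control slot is changed only in resting states.
\end{lemma}

\begin{proof}
i. Treat one room at a time. For $q=1,\dots,M$, take the $q$-th chosen bundle of each color, and move its tokens in both lanes to their new positions. In each lane this permutes the vertices of the room, and the room is a tree. So Lemma 8 applies for each $q$. In between, a vertex holds the first $q$ labels of one color and the last $M-q$ of another. Up to $o(m)$ elements, this is a set \eqref{mix}.

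ii. Take two tokens $P,P'$ of the lane which belong to different chosen bundles. Take a walk in the corridor which carries the first of these bundles to the second, and the packet of $P$ to that of $P'$, and which visits each vertex $O(1)$ times.

First, for every chosen bundle within distance $L+5$ of the lifted walk, park its tokens at two tips of its room, one tip for each lane. Next, carry $P$ along the walk to the free tip in the room of $P'$. Carry $P'$ back along the walk to the tip vacated by $P$, and move $P$ to the tip vacated by $P'$. Finally, reverse the parking, with $P$ and $P'$ interchanged. Lemma 8 applies. Thus we can interchange the sites of $P$ and $P'$ by any translation which takes one packet to the other, and fix all other sites.

Take five occupied bundles of the lane and a site in each. These sites identify the bundles with $H=\{x\in W_0:\tau(x)=0\}$. For each slot $j\neq0$, we can apply any permutation of the five bundles to just those elements of $H$ with $x_j=0$. The commutator of two conditional permutations is their commutator, applied where both conditions hold. The alternating group of degree five is perfect. So we can apply any even permutation where all $x_j$ vanish, that is, to the five given sites alone.

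We obtain all $3$-cycles of sites in three different bundles, and these generate the alternating group. An interchange of two packets is odd, since the size of a packet is a power of $3$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
Number the six passages of $\zeta$ through the junctions consecutively, and assign the resting state $q\bmod3$ to the $q$-th passage. The three passages through each junction get different states. By Lemma 9(i), on each road there is a sequence of legal moves from the pair of states at one end to the pair at the other. One lane reads it forward and the other backward. Following the occupied sites once around the clock gives a permutation. By Lemma 9(ii), we insert further moves on one road so that this permutation is a single cycle.

Make the straight parts of the roads long enough to allot two consecutive circles to each move, with at least five idle circles before and after. Each lane spends time exactly $2\pi$ on these two circles. Every occupied site gives a strand \eqref{strand}. During a move across an edge in slot $k$, each strand of an exchanged token reaches the corresponding point of tangency exactly once, and it switches there. The strands join into one closed $C^1$ curve $\gamma$, made of circular arcs of radius $v=\sqrt{n/3}$. Its curvature vector jumps at each switch.

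\textbf{Claim 1.} $\gamma$ is simple and has no double critical pair at distance less than $2$.

Take two points at distance less than $2$, with clock times $u,u'$. By Lemma 7(i), their circles are at most two steps apart in every slot. So their sites can be written $[y,x]$ and $[y',x']$ with $\max|y_s-y'_s|\le2$. By Lemma 7(ii), $|z(u,x)-z(u',x')|<2$. By Lemma 1, $x=x'$, and then $u-u'$ is within $O(m^{-1/2})$ of a multiple of $2\pi$.

The two tokens involved are at distance at most $2$. At most one move takes place near these clock circles, and it is legal. Near a junction, the three passages are in different resting states. So the points belong to the same token in the same lane or passage, and hence to the same strand. Since the clock circles are at most two steps apart, $u-u'$ is near $0$ or $\pm2\pi$. Lemma 7(iii) excludes $\pm2\pi$. Therefore the points bound an arc of total curvature $O(m^{-1/2})$, which proves the claim.

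\textbf{Claim 2.} $\gamma$ is regularly packed.

The blocks are the pairs consisting of a clock circle $c$ and a vertex of $\Gamma$. For a lift $y$ of the vertex, $\Phi_\B$ is the product of $F_c$ and the $F_{y_s}$. Changing the lift changes the coordinates by $x\mapsto x+w$, and we use adjacent lifts at each wall. Such a change only translates labels and phases, and the arguments of Sections 3 and 4 are unaffected by it. The special slots are $0$, the current control slot $j$, and the slot $k$ of the move at $c$, if there is one.

The clock covers $c$ once, so there is exactly one clock time $u\equiv t+\lambda x_0\pmod{2\pi}$ on $c$. We have $x\in X_\B(t)$ if and only if the site $[y,x-x_0\one]$ is occupied at that time. This depends only on $\tau(x),x_0,x_j,x_k$. Two exchanged tokens have the same $x_j$, and their strands with a given $x_k$ switch at the same moment. So each value of the special coordinates has exactly $M$ labels. By Lemma 9, $X_\B(t)$ is regular. This is (a), and (b) follows from the definition of a marking.

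At a wall in slot $0$, there are $M$ pieces crossing in each direction over each value of the other special coordinates. At a wall in slot $k$, the values of $x_0$ and $x_j$ determine a lane and a control value. The number of pieces crossing in each direction is the number of exchanges for these, which is positive by the definition of a move. This is (c). A block has two or three walls in slot $0$ and at most one other wall, and (d) holds by the choice of the tracks.

The edges of the triangles in $X_\B(t)$ are double critical pairs at distance $2$. Since $v>1$, Claim 1 and the Thickness Formula give $i(\gamma)=1$. This proves Claim 2.

By Theorem 2, $\gamma$ is relatively extremal. It is unknotted, since $n\geq4$. Lengthening the roads by idle circles makes $\ell_e(\gamma)$ arbitrarily large and changes none of the requirements on $m$.
\end{proof}

\section{References}

[A]\qquad J. Ayala, \textit{Geometric constraints in link isotopy}, arXiv:2506.04442.

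[AB]\qquad J. Ayala Hoffmann and F. Bauermeister, \textit{Gordian diagrams and energy on the Reidemeister graph}, arXiv:2612.39631.

[AH]\qquad J. Ayala Hoffmann and J. Hass, \textit{Gordian unlinks}, Rev. Mat. Iberoam. \textbf{42} (2026) 2193--2203.

[B]\qquad D. A. Barrington, \textit{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. \textbf{38} (1989) 150--164.

[BLR]\qquad M. Blum, M. Luby and R. Rubinfeld, \textit{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993) 549--595.

[CFKS]\qquad J. Cantarella, J. H. G. Fu, R. Kusner and J. M. Sullivan, \textit{Ropelength criticality}, Geom. Topol. \textbf{18} (2014) 2595--2665.

[CFKSW]\qquad J. Cantarella, J. H. G. Fu, R. Kusner, J. M. Sullivan and N. C. Wrinkle, \textit{Criticality for the Gehring link problem}, Geom. Topol. \textbf{10} (2006) 2055--2115.

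[CH]\qquad A. Coward and J. Hass, \textit{Topological and physical link theory are distinct}, Pacific J. Math. \textbf{276} (2015) 387--400.

[CJKT]\qquad H. Cohn, Y. Jiao, A. Kumar and S. Torquato, \textit{Rigidity of spherical codes}, Geom. Topol. \textbf{15} (2011) 2235--2273.

[D1]\qquad O. C. Durumeric, \textit{Local structure of ideal shapes of knots}, arXiv:math/0204063.

[D2]\qquad O. C. Durumeric, \textit{Local structure of ideal shapes of knots, II, constant curvature case}, arXiv:0706.1037.

[KK]\qquad R. Kusner and W. Kusner, \textit{A Gordian pair of links}, Geom. Dedicata \textbf{217} (2023), Paper 47.

[M]\qquad C. McDiarmid, \textit{On the method of bounded differences}, Surveys in Combinatorics 1989, 148--188.

[N]\qquad A. Nabutovsky, \textit{Non-recursive functions, knots ``with thick ropes'' and self-clenching ``thick'' hyperspheres}, Comm. Pure Appl. Math. \textbf{48} (1995) 381--428.

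[PPS]\qquad P. Piera\'nski, S. Przyby\l{} and A. Stasiak, \textit{Gordian unknots}, arXiv:physics/0103080.

[RW]\qquad B. Roth and W. Whiteley, \textit{Tensegrity frameworks}, Trans. Amer. Math. Soc. \textbf{265} (1981) 419--446.

\end{document}
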